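\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{cite}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\title{A 1.83-Approximation Algorithm for the Maximum Duo-Preservation String Mapping Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\maketitle

\begin{abstract}
The Maximum Duo-Preservation String Mapping problem asks for a bijection between equal letters
of two strings that keeps as many pairs of adjacent letters as possible adjacent and in order.
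The problem is APX-hard, and the best published approximation ratio is $2+\eps$, due to Dudek,
Gawrychowski and Ostropolski-Nalewaja [CPM 2017].

We give a deterministic polynomial-time $1.83$-approximation algorithm. It also works for the
more general Maximum Consecutive Bipartite Matching problem. The algorithm first runs a local
search with exchanges of logarithmic size. We prove that a poor local optimum reveals where the
duos of an optimal solution tend to lie. This information is then written into the objective
of a linear program, whose rounding performs better exactly when the information is accurate.
\end{abstract}

\section{Introduction}

Two genomes with the same genes may differ in the order of long fragments. One way to measure
this difference is the Minimum Common String Partition problem (MCSP), which asks into how few
pieces one string must be cut so that the other can be assembled from them. MCSP is
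APX-hard~\cite{GKZ} and admits an $O(\log n\log^* n)$-approximation~\cite{CM}.

Chen et al.~\cite{Chen} proposed counting the adjacencies that survive instead of those that are
cut. The resulting problem is called Maximum Duo-Preservation String Mapping (MPSM). Boria et
al.~\cite{Boria14} proved that it is APX-hard and gave a $4$-approximation. The ratio was lowered
to $3.5$ by Boria et al.~\cite{Boria16}, to $3.25$ by Brubach~\cite{Brubach}, and to $35/12$ by
Xu et al.~\cite{XuLS}. Dudek, Gawrychowski and Ostropolski-Nalewaja~\cite{DGO} obtained
$2+\eps$ for every $\eps>0$ by running a greedy procedure followed by a local search with
exchanges of constant size. To our knowledge, smaller ratios have been published only for
special cases. There is a $(1.4+\eps)$-approximation if each letter occurs at most twice in each
string~\cite{XuTwo}, and an approximation scheme if the alphabet has constant size~\cite{Boria21}.

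We show that MPSM has a deterministic polynomial-time $1.83$-approximation, with no assumption on
the strings. Like the result of~\cite{DGO}, ours holds for a more general problem on bipartite
graphs. The algorithm has two parts, and the first supplies advice to the second.

The first part is a local search. Its guarantee is proportional to the number of letters that the
optimum uses, up to an error term. The error is large only if the optimum tends to avoid the
positions of our duos and to use the positions next to them. The second part rounds a linear
program. Its guarantee improves when the blocks of the optimum are long, and it has a further
quadratic bonus when the fractional solution is distributed unevenly over the positions. We
cannot maximise such a convex bonus directly. However, a poor local optimum tells us in which
direction the optimum is uneven, and a linear objective can follow that direction. After scaling,
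both the error term and the number of letters cancel between the two guarantees.

Several tools come from earlier work. The local search follows Cygan's algorithm for set
packing~\cite{Cygan}, which builds on~\cite{HS,CGM,SW}; see also F\"urer and Yu~\cite{FY}. From
this line of work we take the peeling of neutral exchanges and the use of colour
coding~\cite{AYZ}, and Lemma~\ref{le:graph} is a variant of a lemma of Cygan. Sampling one
configuration per block from a linear program was used for job interval selection by Chuzhoy,
Ostrovsky and Rabani~\cite{COR}, and resolving conflicts in random order is standard. Recent
algorithms for weighted set packing~\cite{TZ,WYY} also exploit the failure of a first phase in a
second one, which there improves the first packing by exchanges. Our contribution consists of the
two inequalities in Lemmas~\ref{le:local} and~\ref{le:hint} and of the way they are combined.

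\section{Preliminaries}

Let $X$ and $Y$ be strings of length $n+1$ such that $Y$ is a permutation of $X$. A feasible
mapping is a bijection from the positions of $X$ to the positions of $Y$ that maps letters to
equal letters. It preserves the $i$-th duo if it maps $i$ to $j$ and $i+1$ to $j+1$ for some $j$.
MPSM asks to maximise the number of preserved duos.

We use the graph formulation of~\cite{Boria14,DGO}. The graph $G$ has left nodes $1,\ldots,n$ and
right nodes $1,\ldots,n$, and $(i,j)$ is an edge if $X[i]X[i+1]=Y[j]Y[j+1]$. This edge
\emph{covers} the left letters $i,i+1$ and the right letters $j,j+1$, and its \emph{diagonal} is
$j-i$. Two edges $(i,j)$ and $(i',j')$ \emph{overlap} if they cover a common letter, that is, if
$|i-i'|\le1$ or $|j-j'|\le1$. In particular, every edge overlaps with itself. A set of edges is a
consecutive matching, or simply a \emph{solution}, if any two of its edges that overlap have the
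same diagonal.

The duos preserved by a mapping form a solution. Conversely, a solution defines a partial
bijection between equal letters, which can be completed because $Y$ is a permutation of $X$. It
therefore suffices to consider Maximum Consecutive Bipartite Matching (MCBM): find a largest
solution in an arbitrary bipartite graph on these nodes. We denote its size by $\OPT$.

\paragraph{Definitions.}
A \emph{segment} of a solution $O$ is a nonempty subset of the form
$\{(i+1,j+1),\ldots,(i+\ell,j+\ell)\}$, and a \emph{streak} is a maximal segment. Edges from
different streaks do not overlap. Any edge overlaps with at most six edges of a solution.

Fix one side of the graph. Let $o(i)=1$ if node $i$ on this side is an endpoint of an edge of $O$,
and let $o(i)=0$ for all other integers $i$. Then $p(i)=\max\{o(i-1),o(i)\}$ indicates whether
letter $i$ is covered. We put
\[
 L(O)=\sum_i p(i),\qquad \zeta_O(i)=o(i)-\frac{p(i)+p(i+1)}{3}.
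\]
A streak with $\ell$ edges contributes $\ell+1$ to $L(O)$, so $L(O)$ is the same on both sides.
We write $\zeta_O^X$ and $\zeta_O^Y$ for the functions on the left and on the right. For finitely
supported functions on the integers, let $\ip{f}{g}=\sum_i f(i)g(i)$, $\|f\|^2=\ip{f}{f}$, and
\[
 \Delta f(i)=f(i-1)-2f(i)+f(i+1).
\]
Note that $\ip{\Delta f}{g}=\ip{f}{\Delta g}$. We also write $x_+=\max\{x,0\}$.

\paragraph{Blocks.}
Let $B=10^4$. For $s\in\{0,\ldots,B-1\}$, let $G_s$ be obtained from $G$ by deleting all edges
with an endpoint congruent to $s$ modulo $B$. Each edge is deleted for at most two values of $s$,
so some $G_s$ has a solution of size at least $(1-2/B)\OPT$. In Sections~\ref{sec:local}
and~\ref{sec:round} we work in a fixed graph $G_s$. A \emph{block} is a maximal interval of nodes
on one side, none of which is congruent to $s$. Every streak now has fewer than $B$ edges.
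Moreover, two edges of a solution that end in different blocks of the same side belong to
different streaks, so they do not overlap.

\section{Local Search}\label{sec:local}

Let $A$ be the current solution. For a set of edges $S$, let $N(S)$ consist of the edges of $A$
that overlap with some edge of $S$. If $S$ is a solution, then $(A\setminus N(S))\cup S$ is a
solution of size $|A|+|S|-|N(S)|$. We look for sets $S$ of logarithmic size that can be built
piece by piece.

\subsection{Chains}

A \emph{$K$-chain} is a sequence $S_1,\ldots,S_t$ of pairwise disjoint, possibly empty sets of at
most $K$ edges each, where $t\le K\log_2(2n)$. We require that their union is a solution and that
no edge of $S_h$ overlaps with an edge of $S_{h'}$ when $|h-h'|\ge2$. With $S_0=\emptyset$, the
\emph{gain} of the chain is
\[
 \sum_{h=1}^t\bigl(|S_h|-|N(S_h)\setminus N(S_{h-1})|\bigr).
\]
The gain is at most $|S|-|N(S)|$, where $S$ is the union of the chain. So a chain with positive
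gain enlarges the solution. We call $A$ \emph{$K$-stable} if there is no such chain.

\begin{lemma}\label{le:search}
For every fixed $K$, a $K$-stable solution can be found in deterministic polynomial time.
\end{lemma}

\begin{proof}
Starting from $A=\emptyset$, we can make at most $n$ improvements, so it suffices to find one. A
chain covers at most $k=O(\log n)$ letters. By~\cite{AYZ}, one can construct in time
$2^{O(k)}n^{O(1)}$ a family of colourings of the letters with $k$ colours such that every set of
at most $k$ letters receives distinct colours in some member of the family.

For each colouring we use dynamic programming. A state $(h,C,S)$ records the number $h$ of sets
chosen so far, the last set $S$, and the set $C$ of colours of the letters covered by the sets
before it. We start from $(0,\emptyset,\emptyset)$. We may append a set $S'$ of at most $K$ edges
if it is disjoint from $S$, the set $S\cup S'$ is a solution, and no letter covered by $S'$ has a
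colour in $C$. This step gains $|S'|-|N(S')\setminus N(S)|$ and adds the colours of $S$ to $C$.
There are polynomially many states and steps. Every path of at most $K\log_2(2n)$ steps describes
a $K$-chain, and every $K$-chain is such a path for a colouring that is injective on its letters.
Hence we can find a chain of maximum gain.
\end{proof}

The next lemma will produce chains. It finds a thin subgraph with two cycles whose distant parts
do not interfere with each other.

\begin{lemma}\label{le:graph}
For all $d,\gamma\ge1$ and $\eta>0$ there are an integer $\beta\ge1$ and a real $\rho>1$ with the
following property. Let $\Gamma$ be a graph with $\nu\ge1$ vertices, maximum degree at most $d$,
and at least $(1+\eta)\nu$ edges. Suppose that some pairs of vertices are declared \emph{close},
and each vertex is close to at most $\gamma$ others. Then there is a vertex set $U$ that spans more
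than $|U|$ edges, together with an assignment of integer levels from $[0,\log_\rho\nu]$ to its
vertices, such that each level contains at most four vertices and the levels of close vertices
differ by at most $\beta$.
\end{lemma}

\begin{proof}
Replace $\Gamma$ by a minimal nonempty induced subgraph with at least $1+\eta$ times as many edges
as vertices. By minimality, every vertex set $V$ is now incident with at least $(1+\eta)|V|$ edges.

Let $\rho=1+\eta/(2d)$ and choose $\beta$ with $\rho^\beta\ge 2d\gamma/\eta$. Let $U_0$ consist of
one vertex, the root, and let $U_h=\emptyset$ for $h<0$. Obtain $U_{h+1}$ from $U_h$ by adding all
neighbours of $U_h$ that are not close to any vertex of $U_{h-\beta}$. The level of a vertex is
the first $h$ for which it belongs to $U_h$. The levels of close vertices differ by at most
$\beta$. A rejected neighbour is never added later, so every vertex of level $h+1$ has a neighbour
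of level $h$, which we choose as its parent.

We claim that $|U_{h+1}|\ge\rho|U_h|$ as long as $U_h$ spans at most $|U_h|$ edges. Indeed, at
least $\eta|U_h|$ edges then leave $U_h$, and they reach at least $\eta|U_h|/d$ vertices. By
induction, the number of rejected vertices is at most
$\gamma|U_{h-\beta}|\le\gamma\rho^{-\beta}|U_h|\le\eta|U_h|/(2d)$.

Thus $U_h$ spans more than $|U_h|$ edges for some $h\le\log_\rho\nu$. At least two of these edges
are outside the tree of parents. Take two of them, and let $U$ be the union of the tree paths from
their endpoints to the root.
\end{proof}

\subsection{What a Stable Solution Reveals}

\begin{lemma}\label{le:local}
There is a constant $K$ such that every $K$-stable solution $A$ and every solution $O$ satisfy
\[
 6L(O)\le 16.01\,|A|+\sum_{(i,j)\in A}\bigl(\Delta\zeta_O^X(i)+\Delta\zeta_O^Y(j)\bigr).
\]
\end{lemma}

The rest of this section proves the lemma. Put $\delta=0.01/(40B^2)$ and $R=\lceil1/\delta\rceil$.
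Whenever we need $K$ to be large, the required bound depends only on $B$ and $R$.

\paragraph{Prices.}
On either side, define the price of node $i$ with respect to $O$ as
\[
 \pi(i)=\begin{cases}
  4+o(i-1)+o(i+1) & \text{if } o(i)=1,\\
  4\max\{1,\,o(i-1)+o(i+1)\} & \text{if } o(i)=0.
 \end{cases}
\]
We have $4\le\pi(i)\le6+\Delta\zeta_O(i)$. To see the upper bound, write
\[
 6+\Delta\zeta_O(i)=6+\Delta o(i)+\tfrac13\bigl(p(i)+p(i+1)-p(i-1)-p(i+2)\bigr).
\]
If $o(i)=1$, or if $o(i-1)=o(i+1)=1$, then $6+\Delta o(i)=\pi(i)$ and the last term is
nonnegative, because $p(i)=p(i+1)=1$. Otherwise $\pi(i)=4$ and the right-hand side is at least
$6-2/3$. For $a\in A$, let $\pi(a)$ be the sum of the prices of its two endpoints. It now suffices
to prove
\begin{equation}\label{eq:prices}
 6L(O)\le\sum_{a\in A}\bigl(4+\pi(a)\bigr)+0.01\,|A|.
\end{equation}

\paragraph{Peeling.}
Let $O_0=O$ and $A_0=A$. For $r=0,\ldots,R-1$ write $N_r(S)=N(S)\cap A_r$, and call a segment $P$
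of $O_r$ \emph{loose} if $|N_r(P)|\le|P|$. In round $r$ we choose a maximal family $\mathcal F_r$
of pairwise disjoint loose segments whose sets $N_r(P)$ are also pairwise disjoint. We remove each
$P\in\mathcal F_r$ from $O_r$, and together with it we remove $N_r(P)$ from $A_r$. This gives
$O_{r+1}$ and $A_{r+1}$.

For $S\subseteq O_r$, define its closure $\cl(S)$ as follows. Start with $S$. Whenever an edge of
the current set overlaps with an edge of $A$ that was removed before round $r$, add the segment
together with which that edge was removed. The closure of a union is the union of the closures.

Closures are small. Let $H$ be the graph on the disjoint union of $O$ and $A$ in which overlapping
edges are adjacent. Its maximum degree is at most $12$. A removed segment overlaps only with edges
of $A$ that were removed together with it or in an earlier round. So it can only cause segments of
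earlier rounds to be added, and $\cl(S)$ lies within distance $RB$ of $S$ in $H$. In particular,
the closure of a segment has size bounded by a constant.

We claim that for every $r<R$,
\begin{equation}\label{eq:closure}
 |\cl(S)|-|N(\cl(S))|=|S|-|N_r(S)|\qquad\text{for all }S\subseteq O_r,
\end{equation}
and that $|N_r(P)|=|P|$ for every $P\in\mathcal F_r$. We argue by induction on $r$. The set
$N(\cl(S))$ is the disjoint union of $N_r(S)$ and the sets that were removed together with the
added segments. Each of the latter has the same size as its segment, which
gives~\eqref{eq:closure}. For $P\in\mathcal F_r$, the single set $\cl(P)$ is a $K$-chain if $K$ is
large enough. Its gain is not positive, so $|N_r(P)|\ge|P|$, and equality holds because $P$ is
loose.

Each removed segment thus takes at least one edge from $A$. Hence $|\mathcal F_r|\le\delta|A|$
for some $r<R$, and we fix this $r$. Call a streak of $O_r$ \emph{exceptional} if it contains a
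loose segment. By maximality of $\mathcal F_r$, an exceptional streak overlaps with an edge of
$N_r(P)$ for some $P\in\mathcal F_r$. There are therefore at most $6B\delta|A|$ exceptional
streaks, and they contribute at most $6B^2\delta|A|$ to $L(O_r)$.

Since $|O\setminus O_r|=|A\setminus A_r|$ and every price is at least $4$,
\begin{equation}\label{eq:peeled}
 6L(O)-6L(O_r)\le12\,|O\setminus O_r|\le\sum_{a\in A\setminus A_r}\bigl(4+\pi(a)\bigr).
\end{equation}
No edge of $O\setminus O_r$ overlaps with an edge of $A_r$. So the endpoints of $A_r$ have the
same prices with respect to $O_r$ as with respect to $O$.

\paragraph{Paying the streaks.}
Let $Q=\{(i+1,j+1),\ldots,(i+\ell,j+\ell)\}$ be a streak of $O_r$ that is not exceptional. For
$0\le h\le\ell+1$, \emph{position $h$} consists of the left node $i+h$ and the right node $j+h$.
Every node in position $h$ that is an endpoint of $A_r$ pays $Q$ the amount
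\[
 w_h=4+[\,2\le h\le\ell\,]+[\,1\le h\le\ell-1\,],
\]
where a bracket equals $1$ if its condition holds and $0$ otherwise. No node pays more than its
price in total. An endpoint of $O_r$ pays its price to its own streak only, and any other node
pays $4$ to at most $o(i'-1)+o(i'+1)$ streaks, where $i'$ is its index.

Let $1+\xi_h\in\{0,1,2\}$ be the number of paying nodes in position $h$, and write
$\xi[h,h']=\xi_h+\cdots+\xi_{h'}$, with empty sums equal to $0$. As $\sum_h w_h=6(\ell+1)$, the
streak receives $6(\ell+1)+\sigma(Q)$, where
\[
 \sigma(Q)=4\,\xi[0,\ell+1]+\xi[2,\ell]+\xi[1,\ell-1].
\]
Every segment $P\subseteq Q$ has $|N_r(P)|\ge|P|+1$. We call $P$ \emph{tight} if equality holds.
Let $P_Q$ be a longest tight segment in $Q$, or the empty set if there is none. We claim that
\begin{equation}\label{eq:surplus}
 \sigma(Q)\ge-4|P_Q|.
\end{equation}

Consider an interval $[h,h']$ of at least three positions, and the segment $P$ formed by the
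edges in positions $h+1,\ldots,h'-1$. Every edge of $N_r(P)$ has an endpoint in one of the
positions $h,\ldots,h'$, so $\xi[h,h']\ge|N_r(P)|-|P|-2$. Thus $\xi[h,h']\ge-1$, and equality
implies that $P$ is tight. An interval of at most two positions has sum at least $-2$. It follows
that $\xi[2,\ell]+\xi[1,\ell-1]\ge-4$, and this sum is $0$ when $\ell=1$. There are four cases.
\begin{enumerate}
\item If $\xi[0,\ell+1]\ge1$, then $\sigma(Q)\ge0$.
\item If $\xi[0,\ell+1]=-1$, then $P_Q=Q$. We have $\sigma(Q)=-4$ for $\ell=1$ and
$\sigma(Q)\ge-8$ for $\ell\ge2$.
\item If $\xi[0,\ell+1]=0$ and $P_Q\ne\emptyset$, then $\sigma(Q)\ge-4$.
\item If $\xi[0,\ell+1]=0$ and $P_Q=\emptyset$, then all intervals of at least three positions have
nonnegative sums. For $\ell=1$ we have $\sigma(Q)=0$. For $\ell\ge2$, the intervals $[1,\ell+1]$
and $[0,\ell]$ show that $\xi_0\le0$ and $\xi_{\ell+1}\le0$. If $\ell=2$, then
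$\sigma(Q)=-\xi_0-\xi_3\ge0$. If $\ell\ge3$, then
$\sigma(Q)\ge\xi[2,\ell+1]+\xi[0,\ell-1]\ge0$.
\end{enumerate}
This proves~\eqref{eq:surplus}.

\paragraph{Counting tight segments.}
Next we show that, with the sum taken over the streaks that are not exceptional,
\begin{equation}\label{eq:tight}
 \sum_Q|P_Q|\le|A_r|+\delta|A|.
\end{equation}
Let $\Gamma$ be the bipartite graph whose vertices are the nonempty segments $P_Q$ and the
elements of $A_r$, with each $P_Q$ adjacent to all of $N_r(P_Q)$. A segment has degree
$|P_Q|+1\in[2,B]$, and an element of $A_r$ has degree at most $6$. So $\Gamma$ has at most $4|A|$
vertices, and its number of edges minus its number of vertices is $\sum_Q|P_Q|-|A_r|$.

Suppose that~\eqref{eq:tight} fails. Declare two segments close if their distance in $H$ is at
most $2RB+2$. Each segment is close to a bounded number of others, so Lemma~\ref{le:graph} applies
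with $d=B$ and $\eta=\delta/4$. Let $U$ be the resulting set, let $e(U)>|U|$ be the number of
edges it spans, and let $S$ be the union of the segments in $U$. Counting the neighbours inside
and outside $U$ separately gives
\[
 |N_r(S)|\le|U\cap A_r|+\sum_{P\in U\setminus A_r}(|P|+1)-e(U)=|S|+|U|-e(U)<|S|.
\]
By~\eqref{eq:closure}, we have $|N(\cl(S))|<|\cl(S)|$.

For every edge of $\cl(S)$, choose a segment $P\in U$ whose closure contains it, and put the edge
in $S_h$, where $h=1+\lfloor\mathrm{level}(P)/\beta\rfloor$. This gives $O(\log(2n))$ disjoint sets
of bounded size. If $|h-h'|\ge2$, then an edge of $S_h$ and an edge of $S_{h'}$ come from segments
whose levels differ by more than $\beta$. These segments are not close, so the two edges are at
distance greater than $2$ in $H$. Hence they do not overlap, and
$N(S_h)\cap N(S_{h'})=\emptyset$. For large enough $K$, the sets therefore form a $K$-chain with
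gain exactly $|\cl(S)|-|N(\cl(S))|>0$. This contradicts stability and proves~\eqref{eq:tight}.

Finally, we sum the payments, use~\eqref{eq:surplus} and~\eqref{eq:tight}, and add the exceptional
streaks:
\[
 6L(O_r)\le\sum_{a\in A_r}\pi(a)+4|A_r|+4\delta|A|+36B^2\delta|A|
 \le\sum_{a\in A_r}\bigl(4+\pi(a)\bigr)+0.01\,|A|.
\]
Together with~\eqref{eq:peeled}, this gives~\eqref{eq:prices} and completes the proof of
Lemma~\ref{le:local}.\qed

\section{Rounding with a Hint}\label{sec:round}

Throughout this section $W=13/60$. The second part of the algorithm receives a function $\phi$ on
the nodes of one side, which we call the hint. It does well if some large solution is correlated
with the hint.

\begin{lemma}\label{le:hint}
Given $\phi\colon\mathbb Z\to\mathbb Q$ that vanishes outside $\{0,\ldots,n+1\}$, we can compute in
deterministic polynomial time a solution $M$ such that, for every solution $O$,
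\[
 |M|\ge0.6925\,|O|-\frac{4W}{9}L(O)+\ip{\phi}{\zeta_O^Y}-\frac{\|\phi\|^2}{4W}.
\]
By symmetry, the same holds with $\zeta_O^X$ in place of $\zeta_O^Y$.
\end{lemma}

\subsection{The Linear Program}

A \emph{configuration} of a left block $u$ is a solution, possibly empty, whose edges all end in
$u$. There are at most $(n+1)^B$ of them. The variables of the program describe, for every left
block $u$, the distribution of a random configuration $S_u$. For an integer $j$, the following
quantities are linear in these variables:
\begin{align*}
 c_{u,j}&=\Pr[S_u\text{ has an edge with right endpoint }j], & z_j&=\sum_u c_{u,j},\\
 m_{u,j}&=\Pr[S_u\text{ covers the right letter }j\text{ or }j+1], &
 p_j&=\sum_u\Pr[S_u\text{ covers the right letter }j].
\end{align*}
Put $\bar p_j=(p_j+p_{j+1})/2$ and $\zeta(j)=z_j-\frac23\bar p_j$. We maximise
\begin{equation}\label{eq:objective}
 0.6925\sum_j z_j-\frac{4W}{9}\sum_j p_j+\ip{\phi}{\zeta}
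\end{equation}
subject to
\begin{equation}\label{eq:constraints}
 p_j\le1,\qquad m_{u,j}+z_j-c_{u,j}\le1\qquad\text{for all }u\text{ and }j.
\end{equation}
A solution $O$ defines one configuration in every left block. This point
satisfies~\eqref{eq:constraints}, because edges of $O$ from different blocks do not overlap. It
has $\sum_jz_j=|O|$, $\sum_jp_j=L(O)$ and $\zeta=\zeta_O^Y$. So the optimum of the program is at
least $0.6925\,|O|-\frac{4W}{9}L(O)+\ip{\phi}{\zeta_O^Y}$.

\subsection{Analysis of the Rounding}

Take an optimal point of the program. Independently for all left blocks, sample the configuration
$S_u$ and a uniform time in $[0,1]$. Keep an edge $(i,j)\in S_u$ if no block with an earlier time
has a configuration that covers the right letter $j$ or $j+1$. Kept edges from different blocks
overlap on neither side, so the kept edges form a solution. Its expected size is $F=\sum_jF_j$,
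where
\begin{equation}\label{eq:F}
 F_j=\sum_u c_{u,j}\int_0^1\prod_{v\ne u}(1-t\,m_{v,j})\,dt.
\end{equation}
The integrand is close to an exponential when all $m_{v,j}$ are small. A block $v$ with large
$m_{v,j}$ harms the other blocks more than this suggests. On the other hand, a block never
competes with itself. The next lemma shows that the two effects almost cancel after summing over
$j$.

\begin{lemma}\label{le:round}
$F\ge\sum_j\bigl(0.837\,z_j-Wz_j(2\bar p_j-z_j)\bigr)$.
\end{lemma}

\begin{proof}
Let $I_k=\int_0^1t^ke^{-4t/3}\,dt$. Then $I_0=\frac34(1-e^{-4/3})$ and
$I_k=\frac34(kI_{k-1}-e^{-4/3})$, which gives, to six decimal places,
\[
 I_0=0.552302,\quad I_1=0.216529,\quad I_2=0.127095,\quad I_3=0.088267,\quad I_4=0.067102.
\]
In particular, $I_0+\frac43I_1>0.841$ and $0.2165<I_1<W$. For $0\le s\le1$ define
\[
 q(s)=\sum_{k\ge0}\frac{I_{k+2}}{k+2}\,s^k,\qquad\text{so that}\qquad
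 -\int_0^1e^{-4t/3}\ln(1-ts)\,dt=I_1s+s^2q(s).
\]
The coefficients of $q$ are positive and decreasing. Hence $q$ is increasing, and all coefficients
of $(1-s)q(s)$ except the constant one are negative. Keeping the first three, we obtain
\begin{equation}\label{eq:q}
 (1-s)q(s)\le0.0636-0.034s-0.0126s^2.
\end{equation}

Fix $j$ and omit it from the notation. Put $b=1-z$ and $y_u=m_u-c_u\ge0$. Inclusion and exclusion
for the letters $j$ and $j+1$ give $\sum_um_u\le2\bar p-z$. Together with~\eqref{eq:constraints},
this implies
\begin{equation}\label{eq:y}
 y_u\le b,\qquad\sum_uy_u\le2b.
\end{equation}
For $x>0$ we have $x\ge e^{-4t/3}(1+4t/3+\ln x)$. Applying this to the product in~\eqref{eq:F} and
integrating, we get
\begin{align}
 F_j&\ge0.841z-\sum_u(z-c_u)\bigl(I_1m_u+m_u^2q(m_u)\bigr)\notag\\
    &\ge0.841z-Wz(2\bar p-z)-\sum_u\bigl((z-c_u)q(m_u)m_u^2-I_1c_um_u\bigr).\label{eq:jensen}
\end{align}

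We now bound one term of the last sum, omitting $u$ as well. Since $m\le b+c\le1$ and
$z-c=1-(b+c)$, inequality~\eqref{eq:q} yields
\[
 (z-c)q(m)\le0.0636-0.034(b+c)-0.0126b^2.
\]
Define
\[
 T=(z-c)q(m)m^2-I_1cm+0.168\,(c^2-y^2/4).
\]
Substitute $m=c+y$ and expand. The coefficient of $cy$ is at most $2\cdot0.0636-I_1<0$, so
\[
 T\le c^2(0.0151-0.034b-0.034c)+y^2(0.0216-0.034b-0.0126b^2).
\]
The first term is at most $c\,g(b)$, where $g(b)=(0.0151-0.034b)_+^2/0.136$. The coefficient of
$y^2$ is at most $0.0441(0.536-b)$, because the difference $0.0126b^2-0.0101b+0.0020376$ has
negative discriminant. Summing over the blocks and using~\eqref{eq:y}, we obtain
\[
 \sum_uT_u\le z\,g(b)+0.0882\,b^2(0.536-b)_+ .
\]
This is at most $0.004z$, as the following two cases show.
\begin{enumerate}
\item If $b\le1/4$, then $g(b)<0.0017$. The function $b^2(0.536-b)/(1-b)$ is increasing in this
range and is less than $0.024$ at $b=1/4$. We have $0.0017+0.0882\cdot0.024<0.004$.
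\item If $b>1/4$, then $g(b)<0.0004$. Also $b^2(0.536-b)_+\le0.04(1-b)$, since
\[
 0.04(1-b)-b^2(0.536-b)=(b-0.39)^2(b+0.244)+0.0028876-0.00178b>0.
\]
We have $0.0004+0.0882\cdot0.04<0.004$.
\end{enumerate}
With the indices restored, \eqref{eq:jensen} therefore gives
\[
 F_j\ge0.837z_j-Wz_j(2\bar p_j-z_j)+0.168\sum_u\bigl(c_{u,j}^2-y_{u,j}^2/4\bigr).
\]
Finally, $y_{u,j}\le c_{u,j-1}+c_{u,j+1}$, so $\sum_jy_{u,j}^2\le4\sum_jc_{u,j}^2$ for every block
$u$. The last term is thus nonnegative after summing over $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:hint}]
Since $0\le\bar p_j\le1$,
\[
 z_j(2\bar p_j-z_j)=\tfrac23z_j\bar p_j+\tfrac49\bar p_j^{\,2}-\zeta(j)^2
 \le\tfrac23z_j+\tfrac49\bar p_j-\zeta(j)^2.
\]
We have $0.837-2W/3>0.6925$ and $\sum_j\bar p_j=\sum_jp_j$, so Lemma~\ref{le:round} yields
\[
 F\ge0.6925\sum_jz_j-\frac{4W}{9}\sum_jp_j+W\|\zeta\|^2.
\]
As $W\|\zeta\|^2\ge\ip{\phi}{\zeta}-\|\phi\|^2/(4W)$, the expectation $F$ is at least the optimum
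of~\eqref{eq:objective} minus $\|\phi\|^2/(4W)$. This is the required bound.

It remains to remove the randomness. Formula~\eqref{eq:F} holds for arbitrary independent
distributions and can be evaluated exactly in polynomial time, because it integrates polynomials
with rational coefficients. We can therefore fix the configurations one at a time without
decreasing the conditional expectation. Their union then contains a solution of size at least $F$.
Two edges of the union that overlap on the left belong to one configuration and so have the same
diagonal. Hence a subset of the union is a solution exactly when it uses at most one edge at each
right node and its edges at adjacent right nodes have the same diagonal. A largest such subset is
found by dynamic programming along the right side.
\end{proof}

\section{1.83-approximation}

Algorithm~\ref{alg:main} puts the two parts together. The hint on each side is a multiple of the
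second difference of the indicator of the local optimum. The constant $K$ is the one from
Lemma~\ref{le:local}.

\begin{algorithm}[h]
\begin{algorithmic}[1]
\For{$s=0,\ldots,B-1$}
  \State $A:=$ a $K$-stable solution in $G_s$ \Comment{Lemma~\ref{le:search}}
  \State $f^X,f^Y:=$ the indicator functions of the left and right endpoints of $A$
  \State $M^X:=$ the solution in $G_s$ for the hint $\frac{4W}{27}\Delta f^X$ on the left
     \Comment{Lemma~\ref{le:hint}}
  \State $M^Y:=$ the solution in $G_s$ for the hint $\frac{4W}{27}\Delta f^Y$ on the right
     \Comment{Lemma~\ref{le:hint}}
\EndFor
\State \Return the largest of all the solutions $A$, $M^X$ and $M^Y$
\end{algorithmic}
\caption{Local search followed by rounding with a hint.}
\label{alg:main}
\end{algorithm}

\begin{theorem}\label{th:main}
Algorithm~\ref{alg:main} is a deterministic polynomial-time $1.83$-approximation for MCBM.
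\end{theorem}

\begin{proof}
The running time is polynomial by Lemmas~\ref{le:search} and~\ref{le:hint}. Let $V$ be the size of
the output. Choose $s$ such that $G_s$ has a solution $O$ with $|O|\ge0.9998\,\OPT$, and consider
the corresponding iteration. Averaging the two guarantees of Lemma~\ref{le:hint} gives
\[
 V\ge0.6925\,|O|-\frac{4W}{9}L(O)
 +\frac{2W}{27}\bigl(\ip{\Delta f^X}{\zeta_O^X}+\ip{\Delta f^Y}{\zeta_O^Y}\bigr)
 -\frac{2W}{729}\bigl(\|\Delta f^X\|^2+\|\Delta f^Y\|^2\bigr).
\]
By Lemma~\ref{le:local},
\[
 \ip{\Delta f^X}{\zeta_O^X}+\ip{\Delta f^Y}{\zeta_O^Y}
 =\ip{f^X}{\Delta\zeta_O^X}+\ip{f^Y}{\Delta\zeta_O^Y}\ge6L(O)-16.01\,|A|.
\]
Each $f\in\{f^X,f^Y\}$ is the indicator of a set of $|A|$ integers, so
\[
 \|\Delta f\|^2\le4\sum_i\bigl(f(i+1)-f(i)\bigr)^2\le8|A|.
\]
When we substitute these bounds, the terms with $L(O)$ cancel:
\[
 V\ge0.6925\,|O|-W\Bigl(\frac{32.02}{27}+\frac{32}{729}\Bigr)|A|\ge0.6925\,|O|-0.2665\,|A|.
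\]
Since $|A|\le V$, we conclude that
\[
 \OPT\le\frac{1.2665}{0.6925\cdot0.9998}\,V\le1.83\,V.\qedhere
\]
\end{proof}

\begin{corollary}
MPSM has a deterministic polynomial-time $1.83$-approximation algorithm.
\end{corollary}

\paragraph{Remark.}
The degree of the polynomial is a very large constant, and we do not claim that $1.83$ is optimal.
If no solution has a streak of two edges, then MCBM is an instance of unweighted $4$-set packing,
for which ratio $5/3+\eps$ is known~\cite{Cygan}. We have not been able to reach this ratio for
general graphs, or for strings, and we leave it as an open problem.

\end{document}
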